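\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\SymGp}[1]{\mathfrak{S}_{#1}}
\newcommand{\swt}[1]{\left\langle #1 \right\rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[MLQs and running minima]{Multiline queues and running minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By writing the action of a queue on a word as a minimum over one period of a height function, we give a short proof of the theorem of Aas, Grinberg, and Scrimshaw that the spectral weight of a word does not depend on the order of the queue sizes.
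The commutativity conjecture of Arita, Ayyer, Mallick, and Prolhac follows as well.
The proof starts from the definitions and needs neither a braid relation nor the Yang--Baxter equation.
\end{abstract}

\maketitle

\tableofcontents

%=====================================================================
\section{Introduction}
\label{sec:introduction}

In the multispecies totally asymmetric simple exclusion process (TASEP) on a ring, particles of several classes occupy $n$ sites, and two neighbors that are out of order trade places at a constant rate.
Ferrari and Martin~\cite{FM07} expressed its steady state as a count of multiline queues (MLQs), which are sequences of sets of sites of increasing sizes.
Arita, Ayyer, Mallick, and Prolhac~\cite{AAMP} let a set of any size act on any word, and they conjectured that the resulting operators commute.
Aas, Grinberg, and Scrimshaw proved a weighted form of this conjecture.
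Their main theorem~\cite[Thm.~3.1]{AGS20} says that the generating function of the MLQs producing a given word, called its spectral weight, is unchanged when the sizes of the queues are permuted.

The proof in~\cite{AGS20} exchanges the sizes of two adjacent queues by matching parentheses.
The difficulty is to show that this exchange preserves the action on words.
There, this is deduced from the braid relation for the Lascoux--Sch\"utzenberger involutions and their compatibility with rotation, both quoted from~\cite[Ch.~5]{Loth}.
The deduction requires a comparison of queues with parenthesis matchings, a duality on words, and a reduction to standard words.
A direct approach is sketched in the extended abstract~\cite{AGS18}.
Building on Kuniba, Maruyama, and Okado~\cite{KMO15}, Mandelshtam and Scrimshaw~\cite{MS24} later gave another proof.
They identify the word produced by an MLQ with the output of a corner transfer matrix and then apply the Yang--Baxter equation for the combinatorial $R$-matrix.

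In this note, we prove the theorem using two elementary lemmas and no outside results.
We attach to a queue $q$ with height function $h$ the operator
\[
(T_q f)(t) = h(t) + \min_{t-n \leq y \leq t} \bigl( f(y) - h(y) \bigr).
\]
The first lemma says that $T_q$ computes the action of $q$ on the positions of the $k$ smallest letters of a word, whether $k$ is smaller or larger than $|q|$.
The second says that the exchange preserves $T_{q_2} T_{q_1}$.
Indeed, this composite is again a minimum, and the exchange preserves each of its terms.

Several ingredients are borrowed.
The exchange is the dual configuration of~\cite{AGS20}, which is the combinatorial $R$-matrix in the form of~\cite{NY97}, and the idea of following the $k$ smallest letters is also taken from~\cite{AGS20}.
Describing departures by a running minimum is classical in queueing theory, where the interchange of two queues in series goes back to Weber~\cite{Weber79}.
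We write the exchange as Pitman's transform~\cite{Pitman75}, and our identity~\eqref{eq:minima} is a form of the fact that this transform preserves passage times across two lines; see~\cite[Lemma~4.2]{DOV22} and also~\cite{BBO05,DNV22,NY04}.
Minima over one period occur in the piecewise-linear formula for the $R$-matrix (see~\cite[\S2.2]{IKT12}) and, together with their analogues at positive temperature, in work on the periodic Pitman transform~\cite{CGS24,Engel25}.
In particular,~\cite[Prop.~5.13]{CGS24} is a positive-temperature relative of our second lemma.
Our contribution is to observe that a single such minimum describes both phases of the algorithm of~\cite{AAMP}, and that the theorem then comes down to one cancellation.

Section~\ref{sec:background} contains the definitions, and Section~\ref{sec:result} the statements.
We derive the commutativity conjecture in Section~\ref{sec:tasep}.
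The whole proof is in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} closes with an example and two comments.

%=====================================================================
\section{Background and definitions}
\label{sec:background}

Throughout, $n$ is a positive integer, and a \defn{site} is an element of $\ZZ/n\ZZ$.
A step to the right goes from $t$ to $t+1$.
We say that an integer lies in a set of sites when its residue does.
We write $[a,b]$ for the set of integers $y$ with $a \leq y \leq b$, and $\chi(P)$ for $1$ or $0$ according as the statement $P$ is true or false.

\subsection{Words and queues}

A \defn{word} $u = u_1 \dotsm u_n$ assigns a positive integer to each site.
An \defn{ordering} is a list $\ii = (i_1, \dotsc, i_n)$ of all the sites, and it \defn{sorts} $u$ if $u_{i_1} \leq \cdots \leq u_{i_n}$.
A \defn{queue} is a set $q$ of sites, called an \defn{$r$-queue} if $|q| = r$.

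An $r$-queue $q$ turns an ordering $\ii$ into an ordering $q(\ii) = (j_1, \dotsc, j_n)$ by means of $n$ walks.
The $k$-th walk starts at $i_k$, ends at $j_k$, and may have length zero.
At first, all sites are unoccupied.
\begin{description}
\item[Phase~I] For $k = n, n-1, \dotsc, r+1$, walk left from $i_k$ until reaching an unoccupied site outside $q$. Call this site $j_k$ and occupy it.
\item[Phase~II] For $k = 1, 2, \dotsc, r$, walk right from $i_k$ until reaching an unoccupied site of $q$. Call this site $j_k$ and occupy it.
\end{description}
Thus $\{j_1, \dotsc, j_r\} = q$.
To let $q$ act on a word $u$, take an ordering $\ii$ that sorts $u$ and set
\begin{equation}
\label{eq:action}
q(u)_{j_k} := u_{i_k} + \chi(k > r) \qquad (1 \leq k \leq n).
\end{equation}
This is the action defined in~\cite{AAMP} and~\cite[\S2.1]{AGS20}.
It does not depend on the choice of $\ii$; we recover this fact in Remark~\ref{rmk:ties}.
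By~\eqref{eq:action}, the ordering $q(\ii)$ sorts $q(u)$.

\begin{example}
\label{ex:queue}
Let $n = 6$ and $q = \{2,6\}$.
The word $u = 251364$ is sorted by $\ii = (3,1,4,6,2,5)$.
The walks of Phase~I are $5 \to 5$, $2 \to 1$, $6 \to 4$, and $4 \to 3$, and those of Phase~II are $3 \to 6$ and $1 \to 2$.
Hence $q(\ii) = (6,2,3,4,1,5)$ and $q(u) = 624571$.
\end{example}

\subsection{Multiline queues}

Let $x_1, \dotsc, x_n$ be commuting indeterminates indexed by the sites.
For a sequence of queues $\qq = (q_1, \dotsc, q_N)$, put
\[
\qq(u) := q_N\bigl( \cdots q_1(u) \cdots \bigr),
\qquad\qquad
\wt(\qq) := \prod_{i=1}^{N} \prod_{t \in q_i} x_t.
\]
An \defn{$(r_1,r_2)$-configuration} is a sequence $C = (q_1, q_2)$ with $|q_1| = r_1$ and $|q_2| = r_2$.

A word is \defn{packed with $\ell$ classes} if its set of letters is $\{1, \dotsc, \ell\}$.
Its \defn{type} is $\mm = (m_1, \dotsc, m_\ell)$, where $m_i$ counts the letters equal to $i$, and we put $p_i(\mm) := m_1 + \cdots + m_i$.
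The word $1 \dotsm 1$ is denoted by $1^n$.

\begin{dfn}[{\cite[\S2.2]{AGS20}}]
Let $u$ be a packed word of type $\mm$ with $\ell$ classes, and let $\sigma$ belong to the symmetric group $\SymGp{\ell-1}$.
A \defn{$\sigma$-twisted MLQ of type $\mm$} is a sequence of queues $(q_1, \dotsc, q_{\ell-1})$ with $|q_i| = p_{\sigma(i)}(\mm)$ for all $i$.
The \defn{$\sigma$-spectral weight} $\swt{u}_\sigma$ is the sum of $\wt(\qq)$ over those $\sigma$-twisted MLQs $\qq$ of type $\mm$ for which $\qq(1^n) = u$.
The \defn{spectral weight} of $u$ is $\swt{u} := \swt{u}_{\mathrm{id}}$.
\end{dfn}

%=====================================================================
\section{Main results}
\label{sec:result}

Our goal is the following theorem of Aas, Grinberg, and Scrimshaw.

\begin{thm}[{\cite[Thm.~3.1]{AGS20}}]
\label{thm:permutation}
If $u$ is a packed word with $\ell$ classes, then $\swt{u}_\sigma = \swt{u}$ for every $\sigma \in \SymGp{\ell-1}$.
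\end{thm}

As in~\cite{AGS20}, it comes from a bijective statement about two queues acting on an arbitrary word.

\begin{thm}
\label{thm:exchange}
For all $r_1, r_2 \in [0,n]$, there is a weight-preserving bijection $C \mapsto C'$ from $(r_1,r_2)$-configurations to $(r_2,r_1)$-configurations such that $C'(u) = C(u)$ for every word $u$.
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}.

%=====================================================================
\section{The TASEP connection}
\label{sec:tasep}

On the free $\ZZ[x_1, \dotsc, x_n]$-module with a basis vector $\epsilon_u$ for each word $u$, define
\[
\Psi_r(\epsilon_u) := \sum_{|q| = r} \Bigl( \prod_{t \in q} x_t \Bigr) \epsilon_{q(u)}.
\]
At $x_1 = \cdots = x_n = 1$, these operators restrict to the maps used in~\cite{AAMP} to intertwine TASEPs with different numbers of classes.
The commutativity conjecture is therefore a specialization of the next statement.

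\begin{cor}[{\cite[\S4]{AGS20}}]
The operators $\Psi_0, \dotsc, \Psi_n$ commute.
\end{cor}

\begin{proof}
We have $\Psi_{r_2} \Psi_{r_1}(\epsilon_u) = \sum_C \wt(C)\, \epsilon_{C(u)}$, with $C$ ranging over the $(r_1,r_2)$-configurations.
By Theorem~\ref{thm:exchange}, this sum is symmetric in $r_1$ and $r_2$.
\end{proof}

%=====================================================================
\section{Proof of Theorems~\ref{thm:permutation} and~\ref{thm:exchange}}
\label{sec:proof}

A \defn{height function} of a set of sites $A$ is a function $h \colon \ZZ \to \ZZ$ with $h(t) - h(t-1) = \chi(t \in A)$ for all $t$.
It determines $A$, is determined by $A$ up to an additive constant, and satisfies $h(t+n) = h(t) + |A|$.
For a queue $q$ with height function $h$ and any $f \colon \ZZ \to \ZZ$, define
\begin{equation}
\label{eq:T}
(T_q f)(t) := h(t) + \min_{[t-n,\,t]} (f - h).
\end{equation}
The choice of $h$ does not affect $T_q$.

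\begin{lemma}
\label{lem:one}
Let $q$ be a queue, let $\ii$ be an ordering with $q(\ii) = (j_1, \dotsc, j_n)$, and let $k \in [0,n]$.
If $f$ is a height function of $A = \{i_1, \dotsc, i_k\}$, then $T_q f$ is a height function of $B = \{j_1, \dotsc, j_k\}$.
\end{lemma}

\begin{proof}
Let $r = |q|$, let $h$ be a height function of $q$, and put $F = f - h$.
If $k = r$, then $B = q$ and $F$ has period $n$, so $T_q f - h$ is constant, as required.
Otherwise, we select some of the walks.
\begin{itemize}
\item If $k < r$, then $B \subsetneq q$. Select the walks $1, \dotsc, k$, which lead from $A$ to $B$, and let $c(t)$ count their steps from $t$ to $t+1$.
\item If $k > r$, then $B \supsetneq q$. Select the walks $k+1, \dotsc, n$, which lead from the complement of $A$ to that of $B$, and let $c(t)$ count their steps from $t+1$ to $t$.
\end{itemize}
In both cases, comparing the steps into and out of the site $t$ gives
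\[
c(t) - c(t-1) = \chi(t \in A) - \chi(t \in B).
\]
So $f - c$ is a height function of $B$.

The function $G = f - c - h$ satisfies $G \leq F$, and it is monotone because $B$ and $q$ are nested.
It jumps between $t-1$ and $t$ exactly when $t$ lies in the symmetric difference of $B$ and $q$.
Such a site is filled in the same phase as the selected walks, but after all of them.
None of them visits it, since it would have stopped there, and hence $c(t-1) = c(t) = 0$.
In other words, $F = G$ at both ends of every jump of $G$.

Each interval $[t-n,t]$ contains a jump, so the minimum of the monotone function $G$ on this interval is attained at an end of a jump.
Therefore
\[
\min_{[t-n,\,t]} F = \min_{[t-n,\,t]} G = \min\{ G(t),\, G(t-n) \} = G(t) + \min\{0,\, r-k\}.
\]
Adding $h(t)$, we see that $T_q f$ differs from $f - c$ by a constant.
\end{proof}

\begin{remark}
\label{rmk:ties}
Lemma~\ref{lem:one} concerns only orderings, and it shows that~\eqref{eq:action} is well defined.
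Indeed, suppose that $u$ has $\alpha$ letters less than $a$ and $\beta$ letters at most $a$.
The letters of $q(u)$ that are at most $a$ lie at $\{j_1, \dotsc, j_k\}$, where $k$ is the median of $\alpha, r, \beta$.
For $k = r$, this set is $q$.
For $k \in \{\alpha, \beta\}$, it is determined by $q$ and the set $\{i_1, \dotsc, i_k\}$, which is the same for all orderings that sort $u$.
\end{remark}

\begin{lemma}
\label{lem:two}
For $0 \leq r_1 < r_2 \leq n$, there is a weight-preserving bijection $(q_1,q_2) \mapsto (q_1',q_2')$ from $(r_1,r_2)$-configurations to $(r_2,r_1)$-configurations such that
\[
T_{q_2'} T_{q_1'} = T_{q_2} T_{q_1}.
\]
\end{lemma}

\begin{proof}
Choose height functions $h_1, h_2$ of $q_1, q_2$, and put
\[
d = h_1 - h_2, \qquad\qquad M(t) = \min_{y \leq t} d(y).
\]
Since $d(t+n) = d(t) - (r_2 - r_1)$, this minimum exists and
\begin{equation}
\label{eq:period}
M(t+n) = M(t) - (r_2 - r_1).
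\end{equation}
Call $t$ a \defn{drop} if $M(t) < M(t-1)$.
The increments of $d$ lie in $\{-1,0,1\}$, so at a drop we have $d(t-1) = M(t-1)$ and $d(t) = M(t) = M(t-1) - 1$.
By~\eqref{eq:period}, the drops thus form a set $S \subseteq q_2 \setminus q_1$ of $r_2 - r_1$ sites, with height function $-M$.
Define
\[
q_1' = q_1 \cup S, \qquad\qquad q_2' = q_2 \setminus S.
\]
This is an $(r_2,r_1)$-configuration of the same weight.
It has height functions $h_1' = h_1 - M$ and $h_2' = h_2 + M$, whose difference is $d' = d - 2M$.

We claim that for all $a \leq b$,
\begin{equation}
\label{eq:minima}
\min_{[a,b]} d' = \min_{[a,b]} d - M(a) - M(b).
\end{equation}
This is clear if $M$ is constant on $[a,b]$.
Otherwise $M(b) < M(a)$, and so $\min_{[a,b]} d = M(b)$.
Moreover, $d'(y) \geq -M(y) \geq -M(a)$ for all $y \geq a$, with equality when $y+1$ is the first drop greater than $a$.
This $y$ lies in $[a,b]$, so $\min_{[a,b]} d' = -M(a)$, and~\eqref{eq:minima} follows.

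Taking $b$ large, we have also shown that $M(a) = -\min_{y \geq a} d'(y)$ for every $a$.
Thus $(q_1',q_2')$ determines $M$ up to a constant, and with it $S$ and $(q_1,q_2)$.
Our map is therefore an injection between two sets of size $\binom{n}{r_1} \binom{n}{r_2}$, hence a bijection.

Finally, apply~\eqref{eq:T} twice and interchange the two minima:
\begin{align}
(T_{q_2} T_{q_1} f)(t)
&= \min_{y \in [t-n,\,t]} \ \min_{z \in [y-n,\,y]} \bigl( f(z) + h_2(t) - h_1(z) + d(y) \bigr) \notag \\
&= \min_{z \in [t-2n,\,t]} \Bigl( f(z) + h_2(t) - h_1(z) + \min_{[a,b]} d \Bigr),
\label{eq:composite}
\end{align}
where $[a,b] = [t-n,t] \cap [z,z+n]$.
The pair $(a,b)$ is either $(z,t)$ or $(t-n,z+n)$, so $M(a) + M(b) = M(t) + M(z)$ by~\eqref{eq:period}.
When we pass from $(q_1,q_2)$ to $(q_1',q_2')$, the quantity $h_2(t) - h_1(z)$ gains $M(t) + M(z)$, while the inner minimum loses the same amount by~\eqref{eq:minima}.
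So every term of~\eqref{eq:composite} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
For $r_1 = r_2$, take $C' = C$.
Since a bijection can be inverted, we may now assume $r_1 < r_2$ and use the map of Lemma~\ref{lem:two}.
Let $\ii$ sort $u$.
As $q_1(\ii)$ sorts $q_1(u)$, the letter of $C(u)$ at the $k$-th site of $q_2(q_1(\ii))$ is
\[
u_{i_k} + \chi(k > r_1) + \chi(k > r_2).
\]
This is also the letter of $C'(u)$ at the $k$-th site of $q_2'(q_1'(\ii))$, so it remains to see that these two orderings agree.
Let $f$ be a height function of $\{i_1, \dotsc, i_k\}$.
By Lemma~\ref{lem:one}, the sets formed by their first $k$ sites have height functions $T_{q_2} T_{q_1} f$ and $T_{q_2'} T_{q_1'} f$.
By Lemma~\ref{lem:two}, these sets are equal for every $k$, and so the orderings agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:permutation}]
Let $\mm$ be the type of $u$, and let $s_i \in \SymGp{\ell-1}$ be the transposition of $i$ and $i+1$.
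Applying Theorem~\ref{thm:exchange} to the pair $(q_i, q_{i+1})$ gives a bijection from $\sigma$-twisted to $\sigma s_i$-twisted MLQs of type $\mm$ that preserves both $\wt(\qq)$ and $\qq(1^n)$.
Hence $\swt{u}_\sigma = \swt{u}_{\sigma s_i}$ for all $\sigma$ and $i$.
The theorem follows because the $s_i$ generate $\SymGp{\ell-1}$.
\end{proof}

%=====================================================================
\section{Final remarks}
\label{sec:remarks}

We first follow the proof through a small case.

\begin{example}
Let $n = 6$ and $C = (\{2,6\}, \{1,3,4,5\})$.
With $d(0) = 0$, we have
\[
\begin{array}{c|rrrrrrr}
t     & 0  & 1  & 2  & 3  & 4  & 5  & 6  \\ \hline
d(t)  & 0  & -1 & 0  & -1 & -2 & -3 & -2 \\
M(t)  & -1 & -1 & -1 & -1 & -2 & -3 & -3 \\
d'(t) & 2  & 1  & 2  & 1  & 2  & 3  & 4
\end{array}
\]
and so $S = \{4,5\}$ and $C' = (\{2,4,5,6\}, \{1,3\})$.
On the word of Example~\ref{ex:queue}, the two configurations act by
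\[
251364 \overset{q_1}{\longmapsto} 624571 \overset{q_2}{\longmapsto} 182457,
\qquad
251364 \overset{q_1'}{\longmapsto} 627134 \overset{q_2'}{\longmapsto} 182457.
\]
\end{example}

Next, we identify the bijection.
Read each up-step of $d$ as an opening parenthesis and each down-step as a closing one.
A closing parenthesis at $t$ finds a partner exactly when $d$ has already taken the value $d(t)$, that is, when $t$ is not a drop.
Thus $S$ is the set of unmatched sites, and $C'$ is the dual configuration of~\cite[\S6]{AGS20}.
Our proof therefore recovers the identity $C'(u) = C(u)$ for the same map as in~\cite{AGS20}.

Lastly, we explain the choice of interval in~\eqref{eq:T}.
For $k < |q|$, it could be replaced in Lemma~\ref{lem:one} by the half-line $y \leq t$, which gives the usual formula for the departures from a queue.
For $k > |q|$, it could be replaced by the half-line $y \geq t$.
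When $r_1 < k < r_2$, the two queues would then call for opposite half-lines, and $C$ and $C'$ would use them in opposite orders.
The interval $[t-n,t]$ serves for both, and this is why $k$ does not appear in Lemma~\ref{lem:two}.

\end{document}
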